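\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\pl}{\partial}

\begin{document}

\title{A short proof of the diffusion phenomenon for an abstract damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nishiyama proved that the solution of an abstract damped wave equation with non-commuting coefficients differs from the solution of a heat type equation by ${\cal O}(t^{-1})$. We derive this theorem by applying the basic energy inequality to three explicit functions. The proof needs no assumption relating the damping to the domain of the elastic operator. The same method gives the faster rate for integrable data.

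\medskip
\noindent
AMS SUBJECT CLASSIFICATION: 35L90, 35B40, 34G10, 35K05
\end{abstract}

\section{Introduction}
This note concerns the Cauchy problem
\begin{equation}\label{Cauchy}
Lu:=u''+Bu'+Au=0,\qquad u(0)=u_0,\quad u'(0)=u_1
\end{equation}
in a Hilbert space $H$ with norm $\|\cdot\|$. The operator $A$ is self-adjoint and non-negative. The operator $B$ is self-adjoint and bounded, and $B\geq c$ for a constant $c>0$. They need not commute. The model case is $(\pl_t^2+a(x)\pl_t-\Delta)u=0$ on $\R^d$, with $a$ bounded and $a\geq c$.

If each time derivative gains a factor $t^{-1}$, then $u''$ is eventually negligible compared with $Bu'$, and $u$ should behave like a solution of $Bv'+Av=0$. Let $\tilde A=B^{-1/2}AB^{-1/2}$, which is self-adjoint and non-negative on $B^{1/2}D(A)$. The appropriate solution is
\begin{equation}\label{profile}
v(t)=P(t)(Bu_0+u_1),\qquad P(t)=B^{-1/2}e^{-t\tilde A}B^{-1/2}.
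\end{equation}
Our purpose is to give a short proof of the main theorem of Nishiyama \cite[Theorem 1.1]{Ni}.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $c$ and $\|B\|$, such that for all $u_0\in D(\sqrt A)$, $u_1\in H$ and $t>0$ the solution of $(\ref{Cauchy})$ satisfies
$$\|u(t)-v(t)\|\leq Ct^{-1}(\|u_0\|+\|\sqrt Au_0\|+\|u_1\|).$$
\end{theorem}

\begin{remark}
In \cite{Ni} it is also assumed that $A>0$ and that $B^{\pm1/2}$ are bounded on $D(A)$. We use neither assumption. The term $\|\sqrt Au_0\|$ can be deleted as well, see Proposition $\ref{improve}$. For the optimality of the rate, see \cite{Ch-Ha} and \cite[Section 5]{Ni}.
\end{remark}

For integrable data $v$ may itself decay faster than $t^{-1}$, and one wants a correspondingly smaller error. Let $H=L^2(\Omega,\mu)$ for a $\sigma$-finite measure space, and let $m>0$. Suppose that for $h\in L^1\cap L^2$ and $t>0$
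\begin{equation}\label{L1}
\|e^{-t\tilde A}h\|_{L^1}\leq C\|h\|_{L^1},\quad
\|e^{-t\tilde A}h\|_{L^2}\leq Ct^{-m}\|h\|_{L^1},\quad
\|B^{\pm1/2}h\|_{L^1}\leq C\|h\|_{L^1}.
\end{equation}
These are the bounds used for the second theorem of \cite{Ni}, which our method also gives.

\begin{theorem}\label{main 2}
Assume $(\ref{L1})$. There is a constant $C$ such that for all $u_0\in D(\sqrt A)\cap L^1$, $u_1\in L^2\cap L^1$ and $t\geq1$
$$\|u(t)-v(t)\|_{L^2}\leq Ct^{-m-1}(\|u_0\|_{L^1\cap L^2}+\|u_1\|_{L^1\cap L^2}).$$
\end{theorem}

We now compare with earlier work. For $B=Id$, Ikehata and Nishihara \cite{Ik-Ni} obtained the rate $t^{-1}$ up to a logarithm, and Chill and Haraux \cite{Ch-Ha} removed the logarithm. Nishiyama's proof for general $B$ uses resolvent estimates, spectral cut-offs, contour deformations and a separate argument for high frequencies. Radu, Todorova and Yordanov \cite{Ra-To-Yo} treat non-commuting coefficients on $L^2(\Omega,\mu)$ under additional hypotheses on the heat semigroup. Kr\'ol, Latushkin and Tomilov \cite{Kr-La-To} obtain the rate $t^{-1}$ in Banach spaces, allowing degenerate $B$, from Mihlin type resolvent bounds and Fourier multiplier theory. Their basic estimate is stated for more regular data, in particular for $u_0\in D(A)$.

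The closest argument to ours is the energy method of Sobajima \cite{So} for $B=Id$; see \cite{So-Wa} for space-dependent damping. The primitive $W$ of $u-v$ was used in \cite{Ik-Ni}, following a device of Morawetz \cite{Mo} as modified in \cite{Ik-Ma}. From \cite{So} we take the idea of regarding $W$ as a solution of $LW=-v'$ and estimating its successive derivatives with increasing time weights. That paper gives an error ${\cal O}(t^{-1/2})$ for $u_0,u_1\in D(\sqrt A)$, and the rate $t^{-1}$ follows from its higher order expansion when $u_0,u_1\in D(A^{3/2})$. It uses two multipliers, maximal regularity estimates for $e^{-tA}$, and the fact that the source $-v'=Av$ lies in the range of $A$. For general $B$ the source is $B^{-1}Av$, and this structure is lost.

We make three changes. We integrate once more, so that the source becomes the bounded function $u_0-v$. We estimate means over $(0,T)$, for which a bounded source is enough. Finally we use weights vanishing at $t=0$, which cancel the singularities of $v'$ and $v''$ and so cost no regularity. The multiplier $y'$ alone then suffices. Sections 2 and 3 recall standard facts, Section 4 proves Theorem \ref{main}, and Section 5 is needed only for Theorem \ref{main 2}.

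\section{Abstract damped wave equation}
We give $D(\sqrt A)$ and $D(A)$ their graph norms. On $D(\sqrt A)\times H$ consider
$${\cal A}(x,y)=(y,-Ax-By),\qquad D({\cal A})=D(A)\times D(\sqrt A).$$
This is a bounded perturbation of the skew-adjoint operator $(x,y)\mapsto(y,-Ax-x)$, so it generates a $C_0$-group. The solution of $(\ref{Cauchy})$ is given by $(u,u')=e^{t{\cal A}}(u_0,u_1)$ and depends continuously on the data.

We call $y$ \emph{regular} if
$$y\in C^2((0,\infty);H)\cap C^1((0,\infty);D(\sqrt A))\cap C((0,\infty);D(A)).$$
For such $y$, differentiation gives the energy identity
\begin{equation}\label{identity}
\frac12\frac{d}{dt}\left(\|y'\|^2+(Ay,y)\right)+(By',y')={\rm Re}\,(Ly,y').
\end{equation}
If $(u_0,u_1)\in D({\cal A})$, then $u$ is regular up to and including $t=0$, and its energy does not increase. Hence
\begin{equation}\label{wave}
\|u'(t)\|\leq M,\quad \|u(t)\|\leq(1+t)M,\qquad M:=\|u_0\|+\|\sqrt Au_0\|+\|u_1\|.
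\end{equation}

For $h\in H$, the spectral theorem for $\tilde A$ shows that $P(\cdot)h$ belongs to $C([0,\infty);H)\cap C^\infty((0,\infty);D(A))$ and that
\begin{equation}\label{heat}
\|P^{(k)}(t)\|\leq C_kt^{-k}\quad(k\geq0),\qquad BP(t)h+A\int_0^tP(s)h\,ds=h,
\end{equation}
where $C_k=c^{-1}\sup_{x\geq0}x^ke^{-x}$.

\section{Energy estimate}
For a fixed $T>0$ we denote the quadratic mean of $f$ on $(0,T)$ by
$$[f]=\left(\frac1T\int_0^T\|f(t)\|^2dt\right)^{1/2}.$$

\begin{lemma}\label{energy}
Let $y$ be regular. Suppose that, as $t\to0$, $y$ and $y'$ tend to zero while $y''$ and $Ly$ stay bounded. Then
$$c\,[y']\leq[Ly],\qquad c\,\|y'(T)\|^2\leq2T[Ly]^2.$$
\end{lemma}
\begin{proof}
Since $Ay=Ly-y''-By'$ is bounded near $0$, we have $\|y'\|^2+(Ay,y)\to0$ as $t\to0$. Integrating $(\ref{identity})$ and using the Cauchy--Schwarz inequality, we get
$$\tfrac12\|y'(T)\|^2+cT[y']^2\leq T[Ly][y'].$$
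Both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{main}}
In this section constants depend only on $c$ and $\|B\|$, and not on $T$. By density we may assume $(u_0,u_1)\in D({\cal A})$. Put
$$w=u-v,\qquad W(t)=\int_0^tw(s)\,ds,\qquad Y(t)=\int_0^tW(s)\,ds.$$
By $(\ref{wave})$ and $(\ref{heat})$,
\begin{equation}\label{crude}
\|v\|+\|tv'\|+\|t^2v''\|\leq CM,\qquad \|w\|+\|tw'\|\leq C(1+t)M.
\end{equation}

Integration of $(\ref{Cauchy})$ gives $u'+Bu+A\int_0^tu\,ds=Bu_0+u_1$. Subtracting the identity in $(\ref{heat})$ with $h=Bu_0+u_1$, we find
\begin{equation}\label{once}
Bw+AW=-u'.
\end{equation}
In particular $W\in C([0,\infty);D(A))$, and a second integration gives $BW+AY=u_0-u$. Thus $Y$, $W$, $w$ are regular, and $LY=u_0-v$, $LW=-v'$, $Lw=-v''$. By the Leibniz rule,
\begin{equation}\label{three}
\begin{aligned}
LY&=u_0-v,\\
L(tW)&=-tv'+BW+2w,\\
L(t^2w)&=-t^2v''+2tBw+4tw'+2w.
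\end{aligned}
\end{equation}
Since $w$, $tw'$ and $t^2w''$ are bounded near $t=0$, Lemma \ref{energy} applies to $Y$, $tW$ and $t^2w$. With $r=[w]+[tw']$, it gives
\begin{align*}
[W]&\leq CM,\\
[W+tw]&\leq C(M+[W]+r),\\
[2tw+t^2w']&\leq C(M+[tw]+r).
\end{align*}
Inserting each line in the next, we obtain
\begin{equation}\label{X}
X:=[tw]+[t^2w']\leq C_0(M+r).
\end{equation}

To absorb $r$, let $\tau=2C_0$. We use $(\ref{crude})$ for $t\leq\tau$, and $1\leq t/\tau$ for $t\geq\tau$. This gives
\begin{equation}\label{absorb}
r\leq C(1+\tau)M+X/\tau.
\end{equation}
As $X$ is finite by $(\ref{crude})$, the inequalities $(\ref{X})$ and $(\ref{absorb})$ imply $X\leq CM$. Therefore
$$T^2\|w(T)\|=\left\|\int_0^T(2tw+t^2w')\,dt\right\|\leq2TX\leq CTM.$$
Since $T>0$ was arbitrary, Theorem \ref{main} is proved. \qed

\medskip
Nishiyama observed that the contribution of $\|\sqrt Au_0\|$ decays faster than $t^{-1}$ \cite[Section 5]{Ni}. In fact it can be omitted.

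\begin{proposition}\label{improve}
For $u_0\in D(\sqrt A)$, $u_1\in H$ and $t\geq1$ we have
$$\|u(t)-v(t)\|\leq Ct^{-1}(\|u_0\|+\|u_1\|).$$
\end{proposition}
\begin{proof}
The proof above shows that $r\leq CM$ and $[L(t^2w)]\leq CM$. The second inequality of Lemma \ref{energy} then gives $\|2Tw(T)+T^2w'(T)\|\leq CT^{1/2}M$. For $T\geq1$ it follows that $\|w'(T)\|\leq CT^{-3/2}M$, and so $\|u'(T)\|\leq CT^{-1}M$.

Let $K(t)h$ be the solution with data $(0,h)$. The last bound and Theorem \ref{main} give $\|K'(t)h\|+\|K(t)h-P(t)h\|\leq Ct^{-1}\|h\|$ for $t\geq1$. Now $K'(t)u_0$ is the solution with data ${\cal A}(0,u_0)=(u_0,-Bu_0)$. By linearity,
\begin{equation}\label{K}
u(t)-v(t)=K'(t)u_0+(K(t)-P(t))(Bu_0+u_1),
\end{equation}
and the assertion follows.
\end{proof}

\section{Proof of Theorem \ref{main 2}}
We expand $K(t)h$ in terms of the iterated convolutions
$$p_1(t)=P(t)h,\qquad p_{j+1}(t)=\int_0^tP(t-s)p_j(s)\,ds.$$
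This is the resolvent expansion of \cite[Section 6]{Ni} written in the time variable; see also \cite{Ra-To-Yo}, \cite{So}. We first estimate its terms, and then treat the remainder as in Section 4. Constants may now depend on the indices and on the constants in $(\ref{L1})$.

\begin{lemma}\label{terms}
For $h\in H$ and $j\geq1$ we have $p_j\in C^\infty((0,\infty);D(A))$. For $k\geq0$ and $t>0$,
$$\|p_j^{(k)}(t)\|\leq Ct^{j-1-k}\|h\|,\qquad \|p_j^{(k)}(t)\|\leq Ct^{j-1-k-m}\|h\|_{L^1},$$
where in the second bound $h\in L^1\cap L^2$.
\end{lemma}
\begin{proof}
For $j=1$ the bounds follow from $(\ref{heat})$, $(\ref{L1})$ and $\tilde A^ke^{-t\tilde A}=\tilde A^ke^{-t\tilde A/2}e^{-t\tilde A/2}$. Minkowski's inequality and $(\ref{L1})$ also give $\|p_j(t)\|_{L^1}\leq Ct^{j-1}\|h\|_{L^1}$ for all $j$. Splitting the convolution at $t/2$ and differentiating, we get
\begin{align*}
p_{j+1}^{(k)}(t)={}&\int_0^{t/2}P^{(k)}(t-s)p_j(s)\,ds+\int_0^{t/2}P(s)p_j^{(k)}(t-s)\,ds\\
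&+\sum_{i=0}^{k-1}P^{(i)}(t/2)\,p_j^{(k-1-i)}(t/2).
\end{align*}
The first bound follows by induction on $j$. For the second, use the $L^1\to L^2$ bound of $P^{(k)}$ and the $L^1$ bound of $p_j$ in the first integral. In the other terms use $(\ref{heat})$ and the induction hypothesis.

Write $Jf(t)=\int_0^tf(s)\,ds$. Convolving the identity in $(\ref{heat})$ with $p_j$ gives
\begin{equation}\label{pj}
(B+AJ)p_{j+1}=Jp_j.
\end{equation}
So $Jp_{j+1}$ and $AJp_{j+1}$ are smooth in $H$ for $t>0$. Since $A$ is closed, $p_{j+1}$ is smooth in $D(A)$.
\end{proof}

\begin{proposition}\label{expansion}
For $N\geq1$ and $h\in H$, the remainder $R_N(t)=K(t)h-\sum_{j=1}^N(-1)^{j-1}p_j^{(2j-2)}(t)$ satisfies
$$\|R_N(T)\|+\|R_N'(T)\|\leq CT^{-N}\|h\|,\qquad T\geq1.$$
\end{proposition}
\begin{proof}
By density we may assume $h\in D(\sqrt A)$. Put $z_0=K(\cdot)h$ and $z_j=J^2(p_j-z_{j-1})$. Then $R_N=(-1)^Nz_N^{(2N)}$. We claim that
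\begin{equation}\label{zj}
(B+AJ)z_j''=z_{j-1}',\qquad j\geq1.
\end{equation}
For $j=1$ this is $(\ref{once})$ for the data $(0,h)$. If it holds for $j$, then $z_j\in C^1([0,\infty);D(A))$, and two integrations give
$$Bz_j'+Az_j=z_{j-1},\qquad (B+AJ)z_j=Jz_{j-1}.$$
Subtracting the second identity from $(\ref{pj})$ proves $(\ref{zj})$ for $j+1$. The first identity says that $Lz_j=p_j$.

Induction on $j$ in $z_j''=p_j-z_{j-1}$ now shows that $z_j^{(k)}$ is regular for $k\leq2j$. With $(\ref{wave})$ and Lemma \ref{terms}, the same induction gives, for every $\tau>0$,
\begin{equation}\label{local}
\|z_j^{(k)}(t)\|\leq C_\tau t^{2-k}\|h\|\qquad(0<t\leq\tau,\quad j\geq1,\quad 0\leq k\leq2j+1).
\end{equation}
Here the cases $k=0,1$ follow from $k=2$ by integration. Since $z_0''$ is continuous at $0$, we also have $z_j^{(2j+2)}={\cal O}(t^{-2j})$ as $t\to0$, with a constant depending on $h$.

Let $z=z_N$. By these bounds, Lemma \ref{energy} applies to $y_k=t^kz^{(k)}$ for $0\leq k\leq2N$, where
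$$Ly_k=t^kp_N^{(k)}+kt^{k-1}Bz^{(k)}+2kt^{k-1}z^{(k+1)}+k(k-1)t^{k-2}z^{(k)}.$$
Put $X_k=[t^kz^{(k+1)}]$ for $0\leq k\leq 2N$, $X_{-1}=0$, and $r=\sum_{k=1}^{2N}[t^{k-1}z^{(k+1)}]$. Lemmas \ref{energy} and \ref{terms} give $X_k\leq C(T^{N-1}\|h\|+X_{k-1}+r)$. Hence
$$X:=\sum_{k=0}^{2N}X_k\leq C_0(T^{N-1}\|h\|+r).$$
By $(\ref{local})$, $X$ is finite and $r\leq C_\tau\|h\|+X/\tau$. Taking $\tau=2C_0$, we get $X+r\leq CT^{N-1}\|h\|$. The same bound therefore holds for $[y_{2N}']$ and $[Ly_{2N}]$. Integrating $y_{2N}'$, and using the second inequality of Lemma \ref{energy}, we obtain
$$\|y_{2N}(T)\|\leq CT^N\|h\|,\qquad\|y_{2N}'(T)\|\leq CT^{N-1/2}\|h\|.$$
Since $R_N=(-1)^Nt^{-2N}y_{2N}$, the proposition follows.
\end{proof}

Finally choose $N\geq m+1$, and let $h\in L^1\cap L^2$. By Lemma \ref{terms},
$$\|p_j^{(2j-2+l)}(t)\|\leq Ct^{1-j-l-m}\|h\|_{L^1},\qquad l=0,1.$$
The exponent is at most $-m-1$ unless $(j,l)=(1,0)$, which is the term $P(t)h$. So Proposition \ref{expansion} gives
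$$\|K(t)h-P(t)h\|+\|K'(t)h\|\leq Ct^{-m-1}\|h\|_{L^1\cap L^2},\qquad t\geq1.$$
As $B$ is bounded on $L^1\cap L^2$, Theorem \ref{main 2} follows from $(\ref{K})$. \qed

\end{document}
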